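\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}[1]{\mathbb{S}^{#1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\hb}{\bar h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\south}{\mathsf{S}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\spoke}{\mathsf{spoke}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cofiber}{cofiber}

\title[A Short Proof of the Cellular Cohomology Theorem]
  {A Short Proof of the Cellular Cohomology Theorem\\ in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

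\begin{document}

\begin{abstract}
  Buchholtz and Hou (Favonia) proved in homotopy type theory that cellular
  cochains compute every ordinary reduced cohomology theory on pointed finite
  cell complexes. We give a simpler proof of the same statement. Suspending
  once extends the theory to all types, including the empty one, so that
  unpointed attaching maps act on cohomology. The cellular coboundary then
  factors into two explicit maps, whose kernels and images are given by one
  exact sequence. The proof uses no auxiliary cochain complex and no cogroups,
  and it treats points, lines and the augmentation in the same way as higher
  cells.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Homotopy type theory} (HoTT)~\cite{book} treats spaces as types and
reasons about them constructively. Cohomology enters this setting in two ways.
It can be specified by the \emph{Eilenberg--Steenrod axioms}~\cite{ES,Shu,Cav},
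which apply to every pointed type. For a \emph{CW complex} it can also be read
off from the integer matrices that record how the cells are attached. Buchholtz
and Hou (Favonia) proved that the two agree on finite
complexes~\cite[Theorem~7.1]{BH}, and mechanized the result in Agda.

Their proof extracts a cochain complex from the axioms, by means of a grid of
quotients of skeleta, and then compares it with the cellular one. Both steps
need additional arguments in the lowest dimensions. The reason is that the
axioms concern pointed types, whereas the vertices and attaching maps of a
complex take no notice of its base point.

\smallskip

Our idea is to remove the base point before looking at any cells. Given a
theory $h$, the groups $\hb^n(Y) := h^{n+1}(\Sigma Y)$ are functorial in
\emph{arbitrary} maps of \emph{arbitrary} types. We may therefore pull classes
back along the map $q_a$ that collapses a skeleton onto a cell $a$, and along
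the attaching map $\alpha_b$ of a cell $b$. Doing one after the other is the
cellular coboundary. We may also begin each complex with the empty type, whose
only cohomology group is the coefficient group in dimension $-1$. This accounts
for the augmentation, and makes the layer of vertices a layer like any other.

\smallskip

The theorem is classical for topological spaces; see
\cite[Theorems~2.35 and~4.59]{Hat} and \cite[Chapters~13--15]{May}. Several of
our ingredients come from that setting. The closing calculation with kernels and
images is that of \cite[Theorem~2.35]{Hat}, and the pinch map is used as in
\cite[Lemma~4.60]{Hat}. Hatcher also suspends a complex to deal with its lowest
boundary map, and it is an old convention to give the empty space reduced
cohomology in dimension $-1$. Our diagram of pushouts is the beginning of the
Puppe sequence, which appears in HoTT in~\cite{Cav,BH}. More recently,
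Ljungstr\"om and Pujet~\cite{LP} developed cellular approximation and a cellular
homology functor in HoTT, also with complexes that begin at the empty type. We
know of no proof of the comparison theorem in HoTT other than that of~\cite{BH}.
Our contribution is to arrange the argument so that the comparison of two
complexes and the low-dimensional cases disappear
(Section~\ref{sec:comparison}). From~\cite{BH} we take only the definitions.

\section{Notation}

The ambient theory is that of~\cite{book}, with univalence and pushouts. We
assume neither choice nor excluded middle.

\subsection{Basics}

We write $\zero$, $\one$ and $\two$ for the types with no, one and two elements.
Types and maps are unpointed unless we say otherwise, and homotopic maps are
equal. Abelian groups are written additively, and $\sum$ always denotes a finite
sum in such a group.

\subsection{Higher Inductive Types}

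The \emph{suspension} $\Sigma Y$ has points $\north,\south$ and paths
$\merid(y):\north=\south$ for $y:Y$. We point it at $\north$, so that $\Sigma f$
is a pointed map for every map $f$. The \emph{spheres} are $\sph{-1}:=\zero$ and
$\sph{n}:=\Sigma\sph{n-1}$; thus $\sph0=\two$.

The \emph{cofiber} of $f:Y\to Z$ is the pushout of $\one\leftarrow Y\to Z$. It
has a base point $\cone$, a map $c:Z\to\cofiber(f)$, and paths
$\glue(y):\cone=c(f(y))$. We call $Y\to Z\to P$ a \emph{cofiber sequence} if the
two maps are sides of a pushout square whose fourth corner is $\one$. We use the
\emph{pasting law}: if the first of two adjacent squares is a pushout, then the
second is a pushout exactly when their composite is.

For a finite set $A$ and $n\ge0$, the \emph{wedge} $\bigvee_A\sph n$ has pointed
inclusions $i_a:\sph n\to\bigvee_A\sph n$. Since equality in $A$ is decidable,
it also has projections $p_a:\bigvee_A\sph n\to\sph n$, with $p_ai_a=\id$ and
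$p_ai_{a'}$ constant for $a'\ne a$.

\section{CW complexes}

A \emph{finite CW complex} is given by standard finite sets $A_n$ of $n$-cells
for $n\ge0$, empty beyond some dimension $N$, and by an \emph{attaching map}
$\alpha_a:\sph{n-1}\to X_{n-1}$ for each $a:A_n$. Here $X_{-1}:=\zero$, and
$X_n$ is the pushout
\begin{equation}\label{eq:cells}
  \begin{tikzcd}
    A_n\times\sph{n-1}\ar[r]\ar[d,"\alpha"'] & A_n\ar[d,"\hub"]\\
    X_{n-1}\ar[r,"j"'] & X_n
  \end{tikzcd}
\end{equation}
with paths $\spoke(a,s):j(\alpha_a(s))=\hub(a)$. For $n=0$ this says that
$X_0\simeq A_0$, so these are the complexes of~\cite[Section~3]{BH}. We put
$X:=X_N$, which is also $X_n$ for every $n\ge N$. The complex is \emph{pointed}
if $A_0$ is.

\section{Cellular Cohomology}

For $n\ge0$, let $W_n$ be the cofiber of $j:X_{n-1}\to X_n$. Pasting its
defining square to~\eqref{eq:cells} shows that $W_n$ is the pushout of
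$\one\leftarrow A_n\times\sph{n-1}\to A_n$. This pushout consists of one copy of
$\Sigma\sph{n-1}$ for each cell, all with the same north pole. Hence
$W_n\simeq\bigvee_{A_n}\sph n$, with inclusions
\begin{equation}\label{eq:incl}
  \begin{gathered}
    i_a(\north)=\cone,\qquad i_a(\south)=c(\hub(a)),\\
    \ap_{i_a}(\merid(s))=\glue(\alpha_a(s))\cdot\ap_c(\spoke(a,s)).
  \end{gathered}
\end{equation}
The \emph{collapsing map} of a cell $a:A_n$ is
\[
  q_a:=p_a\circ c:X_n\to\sph n .
\]
We also put $A_{-1}:=\one$, and let the collapsing map of its element be the
identity $X_{-1}\to\sph{-1}$.

Let $G$ be an abelian group. For $n\ge0$, the \emph{coboundary}
$\delta_n:G^{A_{n-1}}\to G^{A_n}$ is
\begin{equation}\label{eq:delta}
  (\delta_ng)_b:=\sum_{a:A_{n-1}}\deg(q_a\circ\alpha_b)\,g_a ,
\end{equation}
where the degree is recalled in the next section. The \emph{reduced cellular
cohomology} of a pointed complex is
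\[
  H^n(X;G):=\ker\delta_{n+1}/\im\delta_n\quad(n\ge0),
  \qquad H^n(X;G):=0\quad(n<0).
\]
The inclusion $\im\delta_n\subseteq\ker\delta_{n+1}$ will come out of the proof
for the coefficient groups in the theorem.

This is the definition of~\cite[Section~4]{BH}, with $\hom(\ZZ[A_n],G)$ written
as $G^{A_n}$. For $n\ge2$, formula~\eqref{eq:delta} is the one given there. For
$n=1$, the map $q_a:A_0\to\sph0$ sends $a$ to $\south$ and all other vertices to
$\north$, so $(\delta_1g)_b=g_{\alpha_b(\south)}-g_{\alpha_b(\north)}$ is the
difference between the values at the ends of $b$. For $n=0$, every
$q_a\circ\alpha_b$ is the identity of $\zero$, so $\delta_0:G\to G^{A_0}$ is the
diagonal, which is the dual of the augmentation. The opposite convention for
orienting cells would only change the signs of some $\delta_n$, and hence no
kernel or image.

\section{Degrees}

For $k:\ZZ$, let $\omega_k:\sph1\to\sph1$ be the pointed map that sends the
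generating loop $\lp$ to $\lp^k$. The \emph{degree} of a map
$f:\sph n\to\sph n$ is an integer, and satisfies
\begin{equation}\label{eq:deg}
  \deg\omega_k=k,\qquad \deg\Sigma f=\deg f .
\end{equation}
For $n=-1$ and $n=0$, the second equation is the definition. It gives identity
maps degree $1$, and on $\sph0$ it gives the swap degree $-1$ and the constant
maps degree $0$.

Besides~\eqref{eq:deg}, we need only the following standard fact, on which the
definition of the degree in~\cite[Section~5]{BH} already rests:
\begin{equation}\label{eq:normal}
  \text{for $n\ge1$, every $f:\sph n\to\sph n$ is merely equal to some
  $\Sigma^{n-1}\omega_k$.}
\end{equation}
Indeed, $f$ is merely pointed because $\sph n$ is connected, and $\lp$ generates
$\pi_1(\sph1)$~\cite[Section~8.1]{book}. By the Freudenthal suspension
theorem~\cite[Theorem~8.6.4]{book}, the map $\sph n\to\Omega\sph{n+1}$ is
$(2n-2)$-connected, so suspension $\pi_n(\sph n)\to\pi_{n+1}(\sph{n+1})$ is
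surjective for $n\ge1$.

\section{Eilenberg--Steenrod Cohomology}

An \emph{ordinary reduced cohomology theory} is a family of contravariant
functors $h^m$, for $m:\ZZ$, from pointed types to abelian groups, subject to
four axioms.
\begin{description}
  \item[Suspension] There are isomorphisms $h^m(Y)\cong h^{m+1}(\Sigma Y)$,
    natural in the pointed type $Y$.
  \item[Exactness] Every pointed map $f:Y\to Z$ induces an exact sequence
    $h^m(\cofiber(f))\to h^m(Z)\to h^m(Y)$.
  \item[Wedge] For pointed types $Y_a$ indexed by a finite set $A$, the
    inclusions induce an isomorphism $h^m(\bigvee_aY_a)\cong\prod_ah^m(Y_a)$.
  \item[Dimension] $h^m(\two)=0$ for $m\ne0$.
\end{description}
The wedge axiom of~\cite{BH} covers all index types that satisfy set-level
choice. Finite sets do, so every theory in their sense is one in ours.

Fix such a theory and put $G:=h^0(\two)$. For any type $Y$ and any map $f$,
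define
\[
  \hb^m(Y):=h^{m+1}(\Sigma Y),\qquad f^*:=h^{m+1}(\Sigma f).
\]
Each $\hb^m$ is a contravariant functor on unpointed types. On pointed types and
pointed maps it is naturally isomorphic to $h^m$, by the \textbf{suspension}
axiom. The axioms carry over as follows.

\begin{lem}\label{lem:axioms}
  Let $m:\ZZ$.
  \begin{enumerate}
    \item There is an isomorphism $\sigma:\hb^m(Y)\cong\hb^{m+1}(\Sigma Y)$,
      natural in all maps of types. For $n\ge-1$, the group $\hb^m(\sph n)$ is
      isomorphic to $G$ if $m=n$, and is trivial otherwise.
    \item A cofiber sequence $Y\xrightarrow{f}Z\xrightarrow{g}P$ induces an
      exact sequence $\hb^m(P)\xrightarrow{g^*}\hb^m(Z)\xrightarrow{f^*}\hb^m(Y)$.
    \item For $A$ finite and $n\ge0$, the map
      $\hb^m(\bigvee_A\sph n)\to\hb^m(\sph n)^A$ with components $i_a^*$ is an
      isomorphism, with inverse $g\mapsto\sum_ap_a^*g_a$.
  \end{enumerate}
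\end{lem}

\begin{proof}
  (1) Apply the \textbf{suspension} axiom to $\Sigma Y$; it is natural in all
  maps $f$ because $\Sigma f$ is always pointed. Iterating gives
  $\hb^m(\sph n)\cong\hb^{m-n-1}(\zero)=h^{m-n}(\two)$, to which the
  \textbf{dimension} axiom applies.

  (2) A map $\Sigma Y\to T$ consists of points $x,y:T$ and a map $Y\to(x=y)$.
  Thus $Y\mapsto(\Sigma Y\to T)$ takes pushouts to pullbacks for every $T$, that
  is, $\Sigma$ preserves pushouts. As $\Sigma\one$ is contractible, we obtain an
  equivalence $e:\cofiber(\Sigma f)\simeq\Sigma P$ with a homotopy
  $e\circ c\sim\Sigma g$. Its value at $\north$ makes $e$ pointed, in such a way
  that the homotopy is pointed too. The claim is now the \textbf{exactness}
  axiom for $\Sigma f$.

  (3) The $i_a$ are pointed, so the map is an isomorphism by the \textbf{wedge}
  axiom. Part~(2) for $\one\to\one\to\one$ gives $\hb^m(\one)=0$, so constant
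  maps induce zero. Hence $i_{a'}^*\sum_ap_a^*g_a=g_{a'}$, which identifies the
  inverse.
\end{proof}

From now on we identify each $\hb^n(\sph n)$ with $G=\hb^{-1}(\sph{-1})$ by
iterating $\sigma$. In particular, $\sigma:\hb^{n-1}(\sph{n-1})\to\hb^n(\sph n)$
becomes the identity of $G$.

\section{Equivalence of Two Cohomology Theories}

We can now state the theorem of Buchholtz and Hou (Favonia).

\begin{thm}\label{thm:main}
  Let $h$ be an ordinary reduced cohomology theory and $X$ a pointed finite CW
  complex. Then $h^n(X)\cong H^n(X;h^0(\two))$ for every $n:\ZZ$.
\end{thm}

The collapsing maps turn cochains into classes, and the attaching maps turn
classes into cochains:
\begin{align*}
  \varphi_n&:G^{A_n}\to\hb^n(X_n),
    &\varphi_n(g)&:=\textstyle\sum_aq_a^*g_a &&(n\ge-1),\\
  \psi_n&:\hb^{n-1}(X_{n-1})\to G^{A_n},
    &\psi_n(u)_b&:=\alpha_b^*u &&(n\ge0).
\end{align*}
Note that $\varphi_{-1}$ is the identity of $G$. We need two lemmas.

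\begin{lem}[maps of spheres]\label{lem:degree}
  For $n\ge-1$ and $f:\sph n\to\sph n$, the endomorphism $f^*$ of
  $\hb^n(\sph n)$ is multiplication by $\deg f$.
\end{lem}

\begin{lem}[one layer of cells]\label{lem:layer}
  Let $n\ge0$.
  \begin{enumerate}
    \item The map $j^*:\hb^m(X_n)\to\hb^m(X_{n-1})$ is an isomorphism for
      $m\notin\{n-1,n\}$.
    \item The following sequence is exact:
      \[
        0\to\hb^{n-1}(X_n)\xrightarrow{j^*}\hb^{n-1}(X_{n-1})
        \xrightarrow{\psi_n}G^{A_n}\xrightarrow{\varphi_n}\hb^n(X_n)\to0 .
      \]
  \end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  As $X$ is pointed, $h^n(X)\cong\hb^n(X)$.

  Let $n\ge0$. By Lemma~\ref{lem:degree} we have
  $\psi_n(\varphi_{n-1}g)_b=\sum_a(q_a\circ\alpha_b)^*g_a=(\delta_ng)_b$, that is,
  \[
    \delta_n=\psi_n\circ\varphi_{n-1}.
  \]
  Every $\varphi_k$ is surjective, so Lemma~\ref{lem:layer}(2) gives
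  \[
    \im\delta_n=\im\psi_n=\ker\varphi_n,\qquad
    \ker\delta_{n+1}=\varphi_n^{-1}(\ker\psi_{n+1}).
  \]
  Therefore $\varphi_n$ maps $\ker\delta_{n+1}$ onto $\ker\psi_{n+1}$ with kernel
  $\im\delta_n$, and
  \[
    H^n(X;G)\cong\ker\psi_{n+1}\cong\hb^n(X_{n+1})\cong\hb^n(X).
  \]
  The last two isomorphisms are Lemma~\ref{lem:layer}(2) for layer $n+1$ and
  Lemma~\ref{lem:layer}(1) for the layers above it.

  These two isomorphisms hold for $n=-1$ as well. There $\psi_0=\delta_0$ is the
  diagonal $G\to G^{A_0}$, which is injective because $A_0$ has a point, so
  $\hb^{-1}(X)=0$. For $n<-1$, Lemma~\ref{lem:layer}(1) gives
  $\hb^n(X)\cong\hb^n(\zero)=0$.
\end{proof}

The next two subsections prove the lemmas.

\subsection{Maps of Spheres (Lemma~\ref{lem:degree})}

By the naturality of $\sigma$ and by~\eqref{eq:deg}, the claim holds for $f$ if
and only if it holds for $\Sigma f$. The claim is a proposition, so
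by~\eqref{eq:normal} it suffices to show that $\omega_k^*$ is multiplication by
$k$ on $\hb^1(\sph1)$.

Given $k,l:\ZZ$, consider the pointed maps
$\sph1\xrightarrow{w}\sph1\vee\sph1\xrightarrow{t}\sph1$, where $w$ runs around
the first circle and then the second, $ti_1=\omega_k$ and $ti_2=\omega_l$.
Evaluating on $\lp$ shows that $p_1w=p_2w=\id$ and $tw=\omega_{k+l}$. By
Lemma~\ref{lem:axioms}(3), $p_1^*i_1^*+p_2^*i_2^*$ is the identity, and so
\[
  \omega_{k+l}^*=w^*(p_1^*i_1^*+p_2^*i_2^*)\,t^*
  =(p_1w)^*(ti_1)^*+(p_2w)^*(ti_2)^*=\omega_k^*+\omega_l^* .
\]
Thus $k\mapsto\omega_k^*$ is a homomorphism from $\ZZ$ to the additive group of
endomorphisms of $\hb^1(\sph1)$. It sends $1$ to the identity, and hence $k$ to
multiplication by $k$.\qed

\subsection{One Layer of Cells (Lemma~\ref{lem:layer})}

Define $d:W_n\to\Sigma X_{n-1}$ by sending $\cone$ to $\north$, each $c(x)$ to
$\south$, and $\glue(y)$ to $\merid(y)$. From~\eqref{eq:incl} we read off
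\begin{equation}\label{eq:attach}
  d\circ i_a=\Sigma\alpha_a ,
\end{equation}
as both sides preserve the poles and send $\merid(s)$ to $\merid(\alpha_a(s))$.
Now consider the diagram
\[
  \begin{tikzcd}
    X_{n-1}\ar[r,"j"]\ar[d]\ar[dr,phantom,"\mathrm{I}"]
      & X_n\ar[r]\ar[d,"c"]\ar[dr,phantom,"\mathrm{II}"]
      & \one\ar[d,"\south"]\\
    \one\ar[r,"\cone"']
      & W_n\ar[r,"d"]\ar[d]\ar[dr,phantom,"\mathrm{III}"]
      & \Sigma X_{n-1}\ar[d,"\Sigma j"]\\
      & \one\ar[r,"\north"'] & \Sigma X_n
  \end{tikzcd}
\]
Square I is the pushout defining $W_n$, and II commutes by the definition of
$d$. Square III is filled by the homotopy that is $\refl$ at $\cone$ and
$\merid(x)$ at $c(x)$; these agree along $\glue(y)$ because $\Sigma j\circ d$
sends that path to $\merid(j(y))$. The composite of I and II is the square
defining $\Sigma X_{n-1}$, and the composite of II and III is the square
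defining $\Sigma X_n$. By the pasting law, all three squares are pushouts.

Apply Lemma~\ref{lem:axioms}(2) to III, II and I, and remove the suspensions
with $\sigma$. This gives exactness, for every $m$, at the three inner terms of
\begin{equation}\label{eq:long}
  \hb^{m-1}(X_n)\xrightarrow{j^*}\hb^{m-1}(X_{n-1})\xrightarrow{d^*\sigma}
  \hb^m(W_n)\xrightarrow{c^*}\hb^m(X_n)\xrightarrow{j^*}\hb^m(X_{n-1}).
\end{equation}
By Lemma~\ref{lem:axioms}(1) and~(3), $\hb^m(W_n)=0$ for $m\ne n$. So $j^*$ is
injective on $\hb^m$ for $m\ne n$, and surjective for $m\ne n-1$. This proves
part~(1) for all layers, and exactness at the left end of part~(2).

For the rest of part~(2), take $m=n$ in~\eqref{eq:long}. The last term vanishes,
because $\hb^n(X_{n-1})\cong\hb^n(\zero)=0$ by part~(1) for the lower layers.
Identify the middle term with $G^{A_n}$ by Lemma~\ref{lem:axioms}(3). Then $c^*$
becomes $\varphi_n$ and $d^*\sigma$ becomes $\psi_n$, since
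\[
  c^*\sum_ap_a^*g_a=\sum_aq_a^*g_a
  \qquad\text{and}\qquad
  i_a^*d^*\sigma u=(\Sigma\alpha_a)^*\sigma u=\sigma\alpha_a^*u ,
\]
by the definition of $q_a$ and by~\eqref{eq:attach}.\qed

\section{Comparison with Earlier Proofs}\label{sec:comparison}

The proof above does without four parts of the argument in~\cite{BH}.
\begin{description}
  \item[The grid of quotients] Their Lemma~7.2 applies long exact sequences to
    five families of cofiber squares. It involves the types $X_{n+1}/X_{n-1}$,
    $X_n/X_{n-2}$ and $X_{n+1}/X_{n-2}$, and ends with a lemma on subquotients
    of groups. We use the single sequence~\eqref{eq:long}.
  \item[The second cochain complex] Their Lemma~7.3 constructs an isomorphism
    between two complexes. Here there is only the cellular one, and its
    coboundary is $\psi_n\varphi_{n-1}$.
  \item[The lowest dimensions] Both of those lemmas treat the bottom of the
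    complex separately. This takes a presentation of $X_0$ as a wedge over the
    vertices other than the base point, an extra factor $h^0(\two)$, and a
    change of coordinates to make the squares commute. Here
    Lemma~\ref{lem:layer} holds for every $n\ge0$ with one proof.
  \item[Cogroups] The theory of co-H-spaces and cogroups behind their
    Proposition~6.5 is replaced by one equation for maps of the circle.
\end{description}
Transcribing the textbook proof~\cite[Theorem~4.59]{Hat} would also avoid the
grid. It would still build a complex of relative groups, identify its
differential by the cellular boundary formula, and argue separately for the
lowest differential. One would then have to pass between the unreduced theory
used there and the pointed axioms and augmented complex used here. In our proof,
the boundary formula has shrunk to~\eqref{eq:attach}, and
Lemma~\ref{lem:axioms} settles all questions about base points and low
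dimensions at once.

\section{Conclusion and further work}

We have derived the comparison theorem from three pushout squares and a
calculation on the circle. The isomorphism is explicit: a cocycle $g:G^{A_n}$
corresponds to the unique class in $\hb^n(X)$ whose restriction to $X_n$ is
$\sum_aq_a^*g_a$. The base point of $X$ served only to identify $h^n(X)$ with
$\hb^n(X)$ and to show that $\hb^{-1}(X)$ vanishes. So for $n\ge0$, cellular
cochains compute $\hb^n(X)$ on unpointed finite complexes as well.

Unlike the proof in~\cite{BH}, ours has not been mechanized, and doing so is a
natural next step. We also leave open the extension to infinite sets of cells
proposed there, for which the finite sums in $\varphi_n$ would need a
replacement.

\end{document}
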